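\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Holonomy of minimal surfaces]{The holonomy of equivariant minimal surfaces in real hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
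\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that an open dense set of representations of a closed surface group into $PSL(2,\C)$ are holonomies of equivariant minimal surfaces in $\RH^3$. No discreteness is assumed. The surface can be taken to be a strictly stable immersion when the representation lifts to $SL(2,\C)$, and to have a single branch point when it does not. We also show that, for every $n\geq 3$ and every genus at least two, the holonomies of equivariant minimal surfaces in $\RH^n$ do not form an open set, which answers a question of Loftin and McIntosh. Finally, on an explicit open set of representations, the generic one carries infinitely many minimal immersions, with conformal structures dense in the moduli space of Riemann surfaces.
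\end{abstract}

\maketitle

\section{Introduction}

This article is about the existence of minimal surfaces with prescribed holonomy. Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ and let $\rho:\pi_1\Sigma\to SO_0(n,1)$ be a representation. By a \emph{minimal surface with holonomy $\rho$} we mean a marked conformal structure $c$ on $\Sigma$, which identifies the universal cover with the disc $\caD$, together with a non-constant, weakly conformal, $\rho$-equivariant harmonic map $f:\caD\to\RH^n$. It is a \emph{minimal immersion} if it has no branch points.

Loftin \& McIntosh \cite{LM} introduced the moduli space $\caM(\Sigma,\RH^n)$ of linearly full minimal immersions, and for $n=3,4$ they parametrised it by Higgs bundles. In both cases it has the dimension of the character variety. They asked for the properties of the holonomy map
\[
\hol:\caM(\Sigma,\RH^n)\to\caR(\pi_1\Sigma,SO_0(n,1)),
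\]
and in particular whether its image is open. For $n=3$ this map goes back to Uhlenbeck \cite{Uhl} and Taubes \cite{Tau}.

The difficulty is that Higgs bundles describe the minimal surfaces with a given conformal structure, whereas here $\rho$ is given and $c$ is the unknown. One needs a critical point of the function $\fE(\cdot,\rho)$ on Teichm\"uller space $\caT_g$ which gives the energy of the equivariant harmonic map. The classical existence theorems find one by showing that this function is proper, or proper modulo the stabiliser of $\rho$. That is the case for incompressible surfaces in compact manifolds \cite{SY,SU}, for convex cocompact representations \cite{GW}, and for Hitchin and maximal representations in higher rank \cite{Lab}. But there are open sets of representations whose energy is not proper and does not generically attain its infimum. Our main result is that in $\RH^3$ the generic representation has a minimal surface nonetheless.

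Recall that $SO_0(3,1)\simeq PSL(2,\C)$, and that its character variety has two connected components, distinguished by whether or not $\rho$ lifts to $SL(2,\C)$ \cite{Gol88}. The holonomy of a minimal surface lifts exactly when the number of branch points, counted with multiplicity, is even \cite[\S 3]{LM}.

\begin{thm}\label{thm:dense}
For every $g\geq 2$ there is an open dense subset of $\caR(\pi_1\Sigma,SO_0(3,1))$ in which each representation $\rho$ is the holonomy of a minimal surface. This surface can be chosen to be
\begin{enumerate}
\item a strictly stable, linearly full immersion, if $\rho$ lifts to $SL(2,\C)$;
\item an immersion except for one simple branch point, if it does not.
\end{enumerate}
In particular, the image of $\caM(\Sigma,\RH^3)$ contains an open dense subset of the component in which it lies.
\end{thm}

This is an analogue for minimal surfaces of the theorem of Gallo, Kapovich \& Marden \cite{GKM} on the holonomy of complex projective structures, and the branching is the same as in their theorem. Their conclusion holds for all non-elementary representations. The next result shows that ours cannot, and it answers the question of openness in every dimension.

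\begin{thm}\label{thm:notopen}
For all $g\geq 2$ and $n\geq 3$ the image of $\hol$ is not open. More precisely, there is a path $\rho_d$, $d\geq d_*$, of irreducible representations into $SO_0(n,1)$ such that $\rho_{d_*}$ is the holonomy of a linearly full minimal immersion, while for $d>d_*$ no minimal surface, branched or not, has holonomy $\rho_d$.
\end{thm}

Our method also gives information about the fibres of $\hol$. Let $\caN$ be the set of irreducible representations into $SL(2,\C)$ for which $\inf_c\fE(c,\rho)<2\pi(g-1)$. It is open, and it contains the irreducible unitary representations.

\begin{thm}\label{thm:fibres}
For $\rho$ in a residual subset of $\caN$, infinitely many strictly stable minimal immersions have holonomy $\rho$. Further, the conformal structures of all the minimal immersions with holonomy $\rho$ are dense in the moduli space of genus $g$ Riemann surfaces.
\end{thm}

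The proof of Theorem \ref{thm:dense} exploits the fact that the image of $\hol$ is invariant under the mapping class group. We divide the character variety into the closure $\caJ$ of the representations for which some simple closed curve is elliptic, and its complement $\caF$. On $\caF$ the translation lengths of simple closed curves are positive pluriharmonic functions. Harnack's inequality and the symplectic structure together show that these lengths are locally bounded below, and that the mapping classes form a normal family. This replaces properness: the energy can be minimised over the closure of an orbit, and the minimiser can be carried back to the orbit itself. Near $\caJ$ the powers of a Dehn twist approximate a whole complex twist flow. We use this to spread a single example over a dense subset of $\caJ$. That example, two planes joined by a neck, belongs to the family which proves Theorem \ref{thm:notopen}, so we construct it first.

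Several ingredients have precedents. Dehn twists about elliptic curves were used to produce real flows by Goldman \& Xia \cite{GX} and March\'e \& Wolff \cite{MW}. Fatou and Julia sets for mapping class groups were studied on cubic surfaces by Rebelo \& Roeder \cite{RR}, and the dynamics on the boundary of quasi-Fuchsian space by Souto \& Storm \cite{SS}. Moving branch points with fixed holonomy is a standard device for branched structures \cite{Tan}. For $n=2$ our problem becomes that of the holonomy of branched hyperbolic metrics, on which there is recent progress by Deroin \& Tholozan \cite{DT} and Lin \cite{Lin}. Theorem \ref{thm:fibres} may be contrasted with the theorem of Biswas, Guin \& Kumar \cite{BGK} that the generic fibre over the convex cocompact representations in $PU(2,1)$ of zero Toledo invariant is finite.

We do not prove that the set in Theorem \ref{thm:dense} has full measure, nor that the image of $\hol$ is dense for $n\geq 4$.

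\section{Equivariant minimal surfaces and the energy.}

Throughout, a \emph{curve} is an essential simple closed curve on $\Sigma$, usually taken up to isotopy. We write $\ell_c(\gamma)$ for its length in the hyperbolic metric of $c\in\caT_g$, and $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$. For collars, Bers' pants decompositions and Mumford's compactness theorem we refer to \cite{Bus}.

\subsection{The energy function.}
For irreducible $\rho$ and $c\in\caT_g$ there is a unique equivariant harmonic map $f_{c,\rho}$ \cite{Cor,Don}. It depends real analytically on $(c,\rho)$ by the implicit function theorem (see \cite{Sle}). Let $\fE(c,\rho)=\tfrac12\int_\Sigma|df_{c,\rho}|^2$. We need four standard facts (cf.\ \cite{GW,SY}).

First, the derivative of $\fE$ along a Beltrami differential $\mu$ is a fixed non-zero multiple of $\Re\int_\Sigma\mu\langle\partial f,\partial f\rangle$. So the critical points of $\fE(\cdot,\rho)$ are the minimal surfaces with holonomy $\rho$.

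Second, area is at most energy, with equality for weakly conformal maps, and $\inf_c\fE(c,\rho)$ is the infimum of the areas of equivariant Lipschitz maps. So a global minimum of $\fE(\cdot,\rho)$ gives a map of least area.

Third, the definition of extremal length, together with Maskit's upper bound for it \cite{Mas}, gives
\begin{equation}\label{eq:length}
\ell_\rho(\gamma)^2\leq\fE(c,\rho)\,\ell_c(\gamma)\,e^{\ell_c(\gamma)/2}
\end{equation}
for every curve $\gamma$. Similarly, an annulus of modulus $M$ contains a core circle whose image has length at most $(2\fE/M)^{1/2}$.

Fourth, the metric induced on a minimal surface $f$ has curvature at most $-1$. By the Ahlfors--Schwarz lemma $f$ is $1$-Lipschitz for the hyperbolic metric of $c$. If it has $b$ branch points, counted with multiplicity, then by Gauss--Bonnet
\begin{equation}\label{eq:GB}
\Area(f)\leq 4\pi(g-1)-2\pi b.
\end{equation}

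\subsection{Strictly stable minimal surfaces in $\RH^3$.}
For $n=3$ it is convenient to work with matrices. Let $X^\pm$ be the space of conjugacy classes of irreducible $2g$-tuples in $SL(2,\C)$ which satisfy $\prod_j[A_j,B_j]=\pm1$, and let $X$ stand for either of these. It is a smooth connected complex variety of dimension $6g-6$ with a holomorphic symplectic form \cite{Gol86,Gol88,Hit}. The quotients of $X^+$ and $X^-$ by the changes of sign of the generators are open dense subsets of the two components of $\caR(\pi_1\Sigma,SO_0(3,1))$.

We fix a point of $\Sigma$ about which the monodromy is $\pm 1$. The group $\Mod$ of mapping classes fixing this point acts symplectically on $X$. It also acts on $\caT_g$, and $\fE$ is invariant under the diagonal action. Each curve $\gamma$ avoiding the point has a non-constant holomorphic trace function $t_\gamma$, which at most changes sign when $\gamma$ is moved across the point. The traces of finitely many curves generate the ring of invariant functions, and the same holds for a surface with boundary \cite{GX}. We call $\rho\in X$ \emph{faithful} if it is faithful as a representation into $PSL(2,\C)$. Such points are dense \cite{DK}, so they form the complement of countably many proper subvarieties.

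For fixed $c$, non-abelian Hodge theory gives a diffeomorphism of $X$ with a moduli space of stable rank two Higgs bundles $(E,\Phi)$ \cite{Hit}. The Higgs field represents $\partial f$, and $\langle\partial f,\partial f\rangle$ is a fixed multiple of $\tr\Phi^2$.

\begin{lem}\label{lem:submersion}
For fixed $c$, the map $\tr\Phi^2:X\to H^0(K^2)$ is a submersion at every point where $\Phi$ has no zeroes.
\end{lem}
\begin{proof}
The tangent space is the first hypercohomology of the complex $\ad\Phi:\ad E\to\ad E\otimes K$. Since non-zero elements of $\mathfrak{sl}(2,\C)$ are regular, $\eta\mapsto\tr(\Phi\eta)$ identifies the cokernel of $\ad\Phi$ with $K^2$. The derivative is twice the induced map from the hypercohomology to $H^0(K^2)$. This is onto because $H^2(\ker\ad\Phi)=0$ on a Riemann surface.
\end{proof}

\begin{defn}
Let $\caU\subset X^+$ be the set of $\rho$ for which $\fE(\cdot,\rho)$ has a critical point $c$, with positive definite Hessian, such that $f_{c,\rho}$ is an immersion.
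\end{defn}

This set is $\Mod$-invariant, and it is open by the implicit function theorem. The immersions in the definition are strictly stable. To see this, let $q$ be the Hopf differential of the immersion, i.e., the $(2,0)$ part of its second fundamental form, normed so that the principal curvatures are $\pm\|q\|$. The Jacobi operator is $-\Delta+2-2\|q\|^2$, and this is positive if $q=0$. Otherwise, take the normal variation given by a first eigenfunction $u>0$. The resulting variation $\dot c$ of conformal structure pairs with $q$ to give a non-zero multiple of $\int u\|q\|^2$, so $\dot c\neq0$. Along the variation the area is at least $\fE$, with equality initially. Hence its second derivative is at least $\Hess\fE(\dot c,\dot c)>0$, and the first eigenvalue is positive.

The following lemma will be our source of points in $\caU$.

\begin{lem}\label{lem:hessian}
Let $h$ be a smooth function near $\rho\in X$. If $\fE+h$ has a local minimum at $(c,\rho)\in\caT_g\times X$ and $f_{c,\rho}$ is an immersion, then $\rho\in\caU$.
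\end{lem}
\begin{proof}
The map $f_{c,\rho}$ is a minimal immersion, so $X=X^+$. The Hessian of $\fE+h$ is positive semi-definite. Suppose that $\mu\in T_c\caT_g$ is a null vector for the Hessian of $\fE(\cdot,\rho)$. Then $(\mu,0)$ lies in the kernel of the full Hessian. Thus $\Re\int\mu\tr\Phi^2$, as a function on $X$, has a critical point at $\rho$. By Lemma \ref{lem:submersion}, $\mu=0$.
\end{proof}

\section{The image of the holonomy map is not open.}\label{sec:neck}

\subsection{Two planes joined by a neck.}
Fix a curve $\gamma$ which separates $\Sigma$ into $\Sigma_1$ and $\Sigma_2$. Let $m$ be a large integer and set $\theta=2\pi/m$. For $i=1,2$ choose a closed hyperbolic orbifold $Y_i$ which has the genus of $\Sigma_i$ and one cone point, of angle $\theta$. Their total area is
\[
a_0=4\pi(g-1)-2\theta.
\]
Non-peripheral curves and essential simple arcs in $\Sigma_i$ are represented in $Y_i$ by simple closed geodesics and by geodesic loops at the cone point, respectively. The cone point is the centre of an embedded cone of radius $R$, where $R\to\infty$ as $m\to\infty$ (see \cite{DP}).

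In $\RH^3\subset\RH^n$ take a geodesic $L$ and points $o_1,o_2\in L$ at distance $d\geq\tfrac12$, with $o_1$ fixed. Let $P_i\subset\RH^3$ be the plane orthogonal to $L$ at $o_i$. Let $\pi_1\Sigma_i$ act on $P_i$ with quotient $Y_i$, with $o_i$ over the cone point. We orient the planes so that both groups send $\gamma$ to the same rotation about $L$. This action extends to $\RH^n$ through the subgroup $SO_0(2,1)\times SO(n-2)$ preserving $P_i$ once we choose the second factor. For $i=2$ we take it to be trivial. For $i=1$ we take a homomorphism onto a cyclic subgroup of $SO(n-2)$ for which the orbit of the direction of $L$ spans $\R^{n-2}$. Such a homomorphism kills $\gamma$, so the two actions define a representation
\[
\rho_d:\pi_1\Sigma\to SO_0(n,1).
\]
It fixes no point at infinity. Any invariant totally geodesic subspace contains $P_1$, $P_2$ and the orbit of $L$, hence is all of $\RH^n$. So $\rho_d$ is irreducible and its minimal surfaces are linearly full. Note that $\rho_d$ is fixed by the $m$-th power $\tau$ of the Dehn twist about $\gamma$.

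\begin{lem}\label{lem:long}
For $m$ large, $\ell_{\rho_d}(\delta)\geq R+d$ for all $d\geq\tfrac12$ and all curves $\delta$ which cross $\gamma$.
\end{lem}
\begin{proof}
Cut $\delta$ along $\gamma$ into essential simple arcs and straighten them in the $Y_i$. This gives a $\rho_d(\delta)$-invariant broken geodesic. In it, segments of length at least $2R$ alternate with translates of $[o_1,o_2]$, which they meet at right angles. Let $x,x'$ be the midpoints of consecutive long segments, of lengths $2s,2s'$. Then
\[
\cosh d(x,x')\geq\cosh s\cosh s'\cosh d-\sinh s\sinh s'\geq(\cosh d-1)\cosh s\cosh s'.
\]
So $d(x,x')\geq s+d+s'-C$ for an absolute constant $C$. It follows that the corners between $x$ and $x'$ lie at bounded distance from $[x,x']$, and hence that $[x,x']$ makes an angle $O(e^{-R})$ with each of the two long segments. The broken geodesic through the midpoints therefore has sides of length at least $2R+d-C$ and angles close to $\pi$. Such a path loses only a bounded amount of length at each vertex, which gives the result.
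\end{proof}

\begin{lem}\label{lem:compact}
For $m$ large, the following hold whenever $d\geq\tfrac12$ and $\fE(c,\rho_d)\leq4\pi(g-1)$.
\begin{enumerate}
\item $\Area(f_{c,\rho_d})\geq a_0-\eta(\ell_c(\gamma))$, for a function $\eta$ which depends only on $g$ and tends to $0$ at $0$.
\item If $f_{c,\rho_d}$ is minimal then it is an immersion.
\item If also $\ell_c(\gamma)\geq\epsilon>0$ then, modulo powers of $\tau$, $c$ lies in a compact subset of $\caT_g$ which is independent of $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f=f_{c,\rho_d}$, and cut $\Sigma$ along a smooth representative of $\gamma$ whose image has length $l$. Compose the restriction of $f$ to the side $\Sigma_i$ with the nearest point projection to $P_i$, and cone off the boundary to $o_i$. The cone has area at most $l$. The area form of $P_i$ has integral $\pm\Area(Y_i)$ over the resulting map, since a geodesic homotopy joins that map to the developing map of $Y_i$. Hence
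\begin{equation}\label{eq:side}
\Area(f|\Sigma_i)\geq\Area(Y_i)-l.
\end{equation}
The modulus of the collar about $\gamma$ tends to infinity as $\ell_c(\gamma)\to0$. Applying \eqref{eq:side} to a suitable circle in this collar gives (1).

If $\ell_c(\gamma)\geq\epsilon$ then some curve which crosses $\gamma$ has $c$-length bounded in terms of $\epsilon$ and $g$. So Lemma \ref{lem:long} and \eqref{eq:length} show that $\ell_c(\gamma)\to0$ as $m\to\infty$, uniformly in $c$ and $d$. For large $m$ the area therefore exceeds $4\pi(g-1)-2\pi$, and (2) follows from \eqref{eq:GB}.

For large $m$, a Bers pants decomposition for $c$ must contain $\gamma$. Each of its other curves $\alpha$ lies in some $\Sigma_i$, and $\ell_{\rho_d}(\alpha)$ is its length in $Y_i$. By \eqref{eq:length} there are finitely many possibilities for $\alpha$, and $\ell_c(\alpha)$ is bounded below. So $\alpha$ is crossed by a curve of bounded $c$-length which misses the other pants curves, and for that curve too there are finitely many possibilities. All the Fenchel--Nielsen coordinates of $c$, except for the twist about $\gamma$, are therefore confined to a compact set. This is (3).
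\end{proof}

From now on $m$ is fixed, large enough for these lemmas and for $R>1$. The next step is to show that the neck of a minimal surface cannot pinch.

\begin{lem}\label{lem:noneck}
There is an $\epsilon>0$ such that $\ell_c(\gamma)\geq\epsilon$ for every minimal surface $(c,f)$ with holonomy $\rho_d$, $d\geq\tfrac12$.
\end{lem}
\begin{proof}
Let $\ell=\ell_c(\gamma)$, which we may assume is less than $1/32$, and cut $\Sigma$ along the geodesic $\gamma$. Its image has length at most $\ell$. Since $P_1$ and $P_2$ are at distance $d$, we can choose $i$ so that the distance $w$ from $f$ to $P_i$ is at least $7/32$ along $\gamma$. The function $w$ is well-defined on $\Sigma_i$. On $\RH^n$ the smooth function $\log\cosh w$ has gradient of norm less than $1$ and Hessian at least $\tanh^2w\,(g_{\RH^n}-dw^2)$. Since $f$ is minimal, the divergence theorem gives
\begin{equation}\label{eq:flux}
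\int_{\Sigma_i}\tanh^2w\,dA\leq\ell,
\end{equation}
where $dA$ is the induced area form. If $w>1/8$ on all of $\Sigma_i$ then \eqref{eq:side} and \eqref{eq:flux} bound $\ell$ from below.

Otherwise $w=1/8$ at some point. The ball of radius $1/16$ about its image misses the image of the boundary, and $w\geq1/16$ on this ball. The group $\Gamma=\rho_d(\pi_1\Sigma_i)$ acts properly and cocompactly on $P_i$. So there is an $N$, independent of $d$ and of the ball, such that at most $N$ elements of $\Gamma$ move the ball to meet itself. By the monotonicity formula, the $\Gamma$-cover of $\Sigma_i$ has area at least $\pi/256$ in the ball. Now \eqref{eq:flux} gives $\ell\geq\pi\tanh^2(1/16)/(256N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notopen}]
Let $D$ be the set of $d\geq\frac12$ for which $\rho_d$ is the holonomy of a minimal surface. We first show that $\frac12\in D$, by checking a Douglas condition. Remove the cone of radius $1$ from each $Y_i$ and join the boundaries by the tube of radius $1$ about $L$. For $d=\frac12$ this gives an equivariant map of area
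\[
a_0-2\theta(\cosh1-1)+\tfrac12\theta\sinh1\cosh1<a_0.
\]
By Lemma \ref{lem:compact}(1), $\ell_c(\gamma)$ is bounded below along a minimising sequence for $\fE(\cdot,\rho_{1/2})$. By Lemma \ref{lem:compact}(3) the minimum is attained.

By Lemmas \ref{lem:compact}(3) and \ref{lem:noneck}, the conformal structures of all the minimal surfaces for all $d\in D$ lie, modulo $\tau$, in one compact set. Hence $D$ is closed. It is bounded, by Lemma \ref{lem:long} and \eqref{eq:length}. Take $d_*=\max D$. The minimal surfaces with holonomy $\rho_{d_*}$ are immersions by Lemma \ref{lem:compact}(2).
\end{proof}

\subsection{A stable example with an elliptic curve.}
For $n=3$ the same construction provides the example needed for Theorem \ref{thm:dense}. The first step of the proof is Anderson's alternative for stable minimal surfaces \cite{And}.

\begin{prop}\label{prop:seed}
There is a ball $B\subset X^+$ in which $\caU$ is dense and which contains a point with $t_\gamma\in(-2,2)$.
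\end{prop}
\begin{proof}
Let $\rho=\rho_{1/2}$ and let $Z\subset\caT_g$ be the set of minima of $\fE(\cdot,\rho)$. It is non-empty, it is compact modulo $\tau$, and it consists of stable minimal immersions. In particular $\rho$ lifts to a point of $X^+$, at which $t_\gamma=\pm2\cos(\pi/m)$.

We claim that $Z$ has an isolated point. Near any $f\in Z$ the points of $Z$ are small normal graphs over $f$. If the Jacobi operator of $f$ is invertible then $f$ is isolated. If not, its kernel is spanned by a function $u>0$. By the analytic implicit function theorem, the small minimal graphs then lie on an analytic arc $su+O(s^2)$, where they are the zeroes of an analytic function of $s$. So either $f$ is isolated or a whole arc through $f$ is minimal. In the latter case the area is constant along the arc, which thus lies in $Z$.

Suppose no point were isolated. Since $Z$ is compact modulo $\tau$, these arcs would continue to a family $f_s$, $s\in\R$, with normal speed bounded below by a positive constant. This family would be the developing map of a complete hyperbolic metric on $\Sigma\times\R$ with holonomy $\rho$. That is impossible, since $\rho(\gamma)^m=1$.

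Let $c_0\in Z$ be isolated. Choose a closed ball $W\subset\caT_g$ about $c_0$ and a ball $B$ about $\rho$, so small that all the harmonic maps over $W\times B$ are immersions and $\fE(c_0,\sigma)<\min_{\partial W}\fE(\cdot,\sigma)$ for all $\sigma\in B$. Given any ball $B'\subset B$, take a smooth proper function $h:B'\to[0,\infty)$. Then $\fE+h$ attains its minimum on $W\times B'$ at an interior point, so $B'$ meets $\caU$ by Lemma \ref{lem:hessian}.
\end{proof}

\section{Twist flows and elliptic curves.}

For each curve $\gamma$ let $H_\gamma=\{\rho\in X:t_\gamma(\rho)\in(-2,2)\}$. Let $\caJ$ be the closure of the union of all the $H_\gamma$, and let $\caF=X\setminus\caJ$. The purpose of this section is to prove the following.

\begin{prop}\label{prop:spread}
If a $\Mod$-invariant open set $O\subset X$ meets $\caJ$ then its closure contains $\caJ$.
\end{prop}

We write $I=\{2\cos\pi t:t\in\R\setminus\mathbb{Q}\}$ for the set of traces of elliptic elements of infinite order.

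\begin{rem}\label{rem:generic}
For any proper subvariety $Z\subset X$, the points outside $Z$ with $t_\gamma\in I$ are dense in $H_\gamma$. Indeed $t_\gamma$ is an open map, and $Z$ contains a component of only finitely many of its level sets.
\end{rem}

\subsection{Twist flows.}
Where $t_\gamma\neq\pm2$ we write $t_\gamma=2\cosh\lambda_\gamma$, so that $\ell_\rho(\gamma)=2|\Re\lambda_\gamma|$. In a basis for which $\rho(\gamma)=\diag(e^{\lambda_\gamma},e^{-\lambda_\gamma})$, regluing along $\gamma$ by $\diag(e^s,e^{-s})$ defines the \emph{twist flow} $\Psi^\gamma_s$, $s\in\C/2\pi i\Z$. It preserves irreducibility, and it preserves the traces of curves disjoint from $\gamma$. It is the Hamiltonian flow of a fixed non-zero multiple of $\lambda_\gamma$ \cite{Gol86}. At time $s=\lambda_\gamma(\rho)$ it agrees with a Dehn twist about $\gamma$.

\begin{lem}\label{lem:laurent}
For any curves $\gamma,\delta$ we have $t_\delta(\Psi^\gamma_s\rho)=\sum_jp_j(\rho)e^{js}$, a finite sum whose coefficients are locally holomorphic in $\rho$. If $\rho$ is faithful and $\delta$ crosses $\gamma$ then this is not constant in $s$, and so it omits at most one complex value.
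\end{lem}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_{N+1}=\delta\gamma_1\delta^{-1}$ be the conjugates of $\gamma$ whose axes are crossed in turn by the axis of $\delta$. Then the trace in question is that of
\[
\prod_{j=1}^N\big(e^s\Pi_j+e^{-s}(1-\Pi_j)\big)\,\rho(\delta),
\]
where $\Pi_j$ projects onto one eigenline of $\rho(\gamma_j)$ along the other. The coefficient of $e^{Ns}$ is $\tr(\Pi_1\cdots\Pi_N\rho(\delta))$. It can only vanish if $\rho(\gamma_j)$ and $\rho(\gamma_{j+1})$ share an eigenline for some $j$. For faithful $\rho$ they do not, since they generate a free group of rank two.
\end{proof}

\begin{lem}\label{lem:saturate}
Let $O\subset X$ be open and $\Mod$-invariant, and suppose that $t_\gamma(\rho)\in I$.
\begin{enumerate}
\item If $\rho\in\overline O$ then $\Psi^\gamma_s\rho\in\overline O$ for all $s\in\C$.
\item If $\rho\in O$ then $O$ meets $H_a$ for some non-separating curve $a$.
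\end{enumerate}
\end{lem}
\begin{proof}
Choose faithful $\rho_j\in O$ which converge to $\rho$ and have $\Re\lambda_\gamma(\rho_j)\neq0$. The limit of $\lambda_\gamma(\rho_j)$ is an irrational multiple of $\pi i$. So, for every $\epsilon>0$, the lattice $\Lambda_j$ generated by $\lambda_\gamma(\rho_j)$ and $2\pi i$ is $\epsilon$-dense in $\C$ for all large $j$. The set of $s$ for which $\Psi^\gamma_s\rho_j\in O$ contains $0$ and is $\Lambda_j$-invariant. This proves (1).

If $\rho\in O$ then this set also contains a fixed disc about $0$ for all large $j$, and so it is eventually all of $\C$. Now (2) follows by applying Lemma \ref{lem:laurent} to a non-separating curve which crosses $\gamma$.
\end{proof}

Apply (2) and Remark \ref{rem:generic} to the complement of the closure of $\bigcup H_a$, where $a$ runs over the non-separating curves. We find that this closure is all of $\caJ$. Since $\Mod$ acts transitively on such curves, Proposition \ref{prop:spread} reduces to the following statement:
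\begin{equation}\label{eq:reduced}
\text{if $a$ is non-separating and $O$ meets $H_a$, then $H_a\subset\overline O$.}
\end{equation}

\subsection{Handles.}
Fix the non-separating curve $a$. By a \emph{handle} we mean a one-holed torus $T\subset\Sigma$ which contains $a$. We choose generators $a,b$ for $\pi_1T$ with $\partial T=[a,b]$.

Consider pairs in $SL(2,\C)$ with $[A,B]=M$, where $M=\diag(k,k^{-1})$ has trace $\kappa\neq\pm2$. They satisfy $\tr A=\tr(M^{-1}A)$ and $\tr B=\tr(MB)$. Hence
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}ku&p\\ *&u\end{pmatrix},\qquad
B=\begin{pmatrix}v&p'\\ *&kv\end{pmatrix},
\end{equation}
where $x=\tr A=(k+1)u$ and $y=\tr B=(k+1)v$. Note that $ku^2=x^2/(\kappa+2)$ and $kv^2=y^2/(\kappa+2)$. If neither of these equals $1$ then $p,p'\neq0$, and the remaining entries are fixed by the determinant. Multiplying out $AB=MBA$, we find that the commutator relation is then equivalent to the single equation
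\begin{equation}\label{eq:quadratic}
k(ku^2-1)r^2+k(k-1)uv\,r-(kv^2-1)=0,\qquad r=p'/p.
\end{equation}

\begin{lem}\label{lem:handle}
Let $O$ be open and $\Mod$-invariant. Suppose that $\rho\in\overline O$ has $t_a\in I$ and $t_{\partial T}\notin\R$. Then $\overline O$ contains every $\rho'$ which agrees with $\rho$ on the complement of $T$ and has $t_a(\rho')\in I$. In particular it contains $\Psi_s^{\partial T}\rho$ for all $s$.
\end{lem}
\begin{proof}
Fix the representation on the complement of $T$, with $\rho(\partial T)=M$ as above. Since $\kappa\notin\R$, equation \eqref{eq:quadratic} applies for all $x,y\in I$, and its roots $r_\pm$ are non-zero.

The pairs with a given $A$ form one orbit of $\Psi^a$, and those with a given $B$ form one orbit of $\Psi^b$. So by Lemma \ref{lem:saturate}(1) there are closed sets $S_x,S'_y\subset\Ct$, for $x,y\in I$, with the following property. A pair with $\tr A=x$ lies in $\overline O$ exactly when $p\in S_x$, and a pair with $\tr B=y$ lies in $\overline O$ exactly when $p'\in S'_y$. It follows that
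\[
r_+S_x=S'_y=r_-S_x.
\]
Thus the sets $S_x$ are all multiples of one another, and by hypothesis one of them is non-empty. We must show that they equal $\Ct$.

Let $\Lambda$ be the closed subgroup of those $w\in\C$ for which $e^{4w}S_x=S_x$. It does not depend on $x$. If $r_+/r_-=-e^{2w}$ then $w\in\Lambda$, and by \eqref{eq:quadratic} these $w$ are given by
\[
4\sinh^2w=-\frac{(r_++r_-)^2}{r_+r_-}=\frac{(\kappa-2)x^2y^2}{(\kappa+2-x^2)(\kappa+2-y^2)}.
\]
Take $y=x$. Since $\Lambda$ is closed, it contains the arc
\[
w(x)=\frac{\sqrt{\kappa-2}}{2(\kappa+2)}\,x^2\Big(1+\frac{x^2}{\kappa+2}+O(x^4)\Big)
\]
for all small real $x$. As $\kappa\notin\R$, this arc lies in no real line through $0$. Hence $\Lambda=\C$.
\end{proof}

\begin{lem}\label{lem:span}
There are handles $T_1,\ldots,T_{6g-8}$ for which $dt_a,dt_{\partial T_1},\ldots,dt_{\partial T_{6g-8}}$ are linearly independent at some point of $X$.
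\end{lem}
\begin{proof}
By Baire's theorem there is a faithful $\rho$ at which no curve has real trace. Let $v\in T_\rho X=H^1(\Sigma,\ad\rho)$ be annihilated by $dt_a$ and by $dt_{\partial T}$ for every handle $T$. It suffices to show that such $v$ form a space of dimension at most one.

Let $Y$ be $\Sigma$ cut along $a$ and let $\delta$ be a non-peripheral curve in $Y$. It crosses the boundary of some handle $T$, as one sees by applying powers of a pseudo-Anosov map of $Y$ to any handle. The images of $T$ under powers of the Dehn twist about $\delta$ are also handles. By Lemma \ref{lem:laurent} their boundary traces are $\sum_jp_je^{jl\lambda_\delta}$, $l\in\Z$. Therefore
\[
\sum_j\big(dp_j(v)+jl\,p_j\,d\lambda_\delta(v)\big)e^{jl\lambda_\delta}=0\qquad\text{for all }l\in\Z.
\]
Since $\Re\lambda_\delta\neq0$, the sequences $e^{jl\lambda_\delta}$ and $le^{jl\lambda_\delta}$ are linearly independent. Also $p_j\neq0$ for some $j\neq0$. So $d\lambda_\delta(v)=0$.

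Thus $v$ annihilates the differentials of the traces of all curves in $Y$. The restriction of $\rho$ to $Y$ is irreducible, hence is a smooth point of the character variety of $Y$, and so $v$ restricts to zero in $H^1(Y,\ad\rho)$. By the Mayer--Vietoris sequence $v$ lies in the image of $H^0(a,\ad\rho)\simeq\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
We prove \eqref{eq:reduced}. Take handles as in Lemma \ref{lem:span}, and standard generators for $\pi_1\Sigma$ whose first pair $a,b$ generates $\pi_1T_1$. Let $\beta$ be the commutator of the last pair. For $x\in I$ define
\[
V_x=\{\rho\in X:t_a=x,\ t_\beta\neq\pm2\}.
\]

First we check that $V_x$ is irreducible. Over matrices $M$ of trace other than $\pm2$, the commutator map of $SL(2,\C)$ is a surjective submersion with three-dimensional fibres. These fibres are connected. For by \eqref{eq:AB}, the part of a fibre where $\tr A\neq\pm2$ is a $\Ct$-bundle over a Zariski open subset of an irreducible quadric surface, and the rest has dimension at most two. Now fix the matrix $\rho(a)$, of trace $x$, and forget the last pair of generators. This makes the tuples with $t_\beta\neq\pm2$ the total space of a submersion, with connected fibres, onto a Zariski open subset of $SL(2,\C)^{2g-3}$. So they form a smooth connected variety, and $V_x$ is its image.

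Let $X^\circ\subset X$ be the non-empty Zariski open set on which the differentials of Lemma \ref{lem:span} are independent and none of $t_\beta,t_{\partial T_j}$ equals $\pm2$. By Remark \ref{rem:generic} there is an $x_0\in I$ such that $O$ meets $V=V_{x_0}\cap X^\circ$. This is a connected complex manifold of dimension $6g-7$. The twist vector fields of $a$ and of the $\partial T_j$ are tangent to $V$, since these curves do not cross $a$. They are independent, so they span each tangent space of $V$.

Let $W\neq\emptyset$ be the interior of $\overline O\cap V$ in $V$. By Lemma \ref{lem:saturate}(1), $W$ is invariant under the local flow of $a$ on $V$. By Lemma \ref{lem:handle}, the subset of $W$ on which $t_{\partial T_j}\notin\R$ is invariant under the local flow of $\partial T_j$. This subset is dense in $W$, because $t_{\partial T_j}$ is a submersion on $V$. So the closure of $W$ in $V$ is invariant under all these local flows. It is therefore open, and equal to $V$. Since $V$ is dense in $V_{x_0}$ we obtain $V_{x_0}\subset\overline O$.

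Finally, let $\rho\in X^\circ$ have $t_a\in I$ and $t_{\partial T_1}\notin\R$. Such points are dense in $H_a$, by Remark \ref{rem:generic} and the independence of $dt_a$ and $dt_{\partial T_1}$. Using \eqref{eq:quadratic} we can change $\rho$ on $T_1$ alone to obtain a point of $V_{x_0}$. Hence $\rho\in\overline O$ by Lemma \ref{lem:handle}.
\end{proof}

\section{Minimal surfaces in $\RH^3$ with generic holonomy.}

\subsection{Representations with no elliptic curves.}
We now turn to the open set $\caF$, for which we will prove the following.

\begin{prop}\label{prop:F}
The set $\caF$ is empty in $X^-$. In $X^+$ it is disjoint from $\caN$ and contained in the closure of $\caU$.
\end{prop}

Let $B$ be a coordinate ball such that the concentric ball $2B$ lies in $\caF$. On $2B$ each $t_\gamma$ omits $(-2,2)$ and, being an open map, omits $[-2,2]$. So we can choose $\lambda_\gamma$ to be holomorphic on $2B$ with $\Re\lambda_\gamma>0$. By Harnack's inequality there is a constant $C$, independent of $\gamma$, such that
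\begin{equation}\label{eq:harnack}
\sup_B\Re\lambda_\gamma+\sup_B|d\lambda_\gamma|\leq C\inf_B\Re\lambda_\gamma.
\end{equation}

\begin{lem}\label{lem:systole}
There is an $\epsilon>0$ such that $\ell_\rho(\gamma)\geq\epsilon$ for all $\rho\in B$ and all curves $\gamma$.
\end{lem}
\begin{proof}
By \eqref{eq:harnack} it suffices to prove this for one faithful $\rho\in B$. Suppose that $\ell_\rho(\gamma)$ is very small. By \eqref{eq:harnack} the Hamiltonian vector field of $\lambda_\gamma$ is then uniformly small on $B$, so that $\Psi^\gamma_s\rho\in B$ whenever $|s|\leq4$. The translates of this disc by the lattice generated by $\lambda_\gamma(\rho)$ and $2\pi i$ cover $\C$. Since $\caF$ is invariant under Dehn twists, the whole orbit of $\rho$ under $\Psi^\gamma$ lies in $\caF$. This contradicts Lemma \ref{lem:laurent}.
\end{proof}

Let $\caG$ be the closure, for locally uniform convergence, of the set of maps $B\to X$ obtained by restricting elements of $\Mod$. Every $\psi\in\caG$ is holomorphic and preserves the symplectic form, so it is a local diffeomorphism. The group $\Mod$ acts on $\caG$ by composition.

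\begin{lem}\label{lem:normal}
Let $c_j\in\caT_g$, $\psi_j\in\caG$ and $\rho_j\in B$, and suppose that $\fE(c_j,\psi_j\rho_j)$ is bounded. Then there are $\phi_j\in\Mod$ for which a subsequence of $(\phi_jc_j,\phi_j\psi_j)$ converges in $\caT_g\times\caG$.
\end{lem}
\begin{proof}
The bound of Lemma \ref{lem:systole} holds on the image of every element of $\caG$. By \eqref{eq:length} the systoles of the $c_j$ are bounded below. By Mumford's theorem we may assume, after applying mapping classes, that $c_j$ converges.

Now \eqref{eq:length} bounds the translation length of each fixed curve $\gamma$ at $\psi_j\rho_j$. Applying \eqref{eq:harnack} to the images of $\gamma$ under $\Mod$, we see that the functions $t_\gamma\circ\psi_j$ are uniformly bounded on $B$. By Montel's theorem a subsequence of $\psi_j$ converges to a map into the affine character variety. On the image of this map every curve is loxodromic. The image therefore lies in $X$, since for a reducible representation the separating curves have trace $2$.
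\end{proof}

This lemma will give us surfaces of least area. To exclude branch points we use two known results.

The first is due to Osserman \cite{Oss} and, in a curved $3$-manifold, to Gulliver \cite{Gul}. \emph{A minimal surface in $\RH^3$ which has least area among the maps agreeing with it outside a disc has only false branch points in that disc.} This means that near each branch point $f(z)=u(z^k)$, where $z$ is a holomorphic coordinate, $k\geq2$, and $u$ is a conformal minimal embedding.

The second is due to Toledo \cite{Tol} (see \cite{Tos} for the equivariant setting). \emph{The function $\fE(\cdot,\rho)$ is plurisubharmonic on $\caT_g$, and it is strictly so at $c$ if $df_{c,\rho}$ vanishes nowhere and has rank two on a dense set.} These conditions hold if $\tr\Phi^2$ has only simple zeroes. For in that case $\Phi$ has no zeroes, and the real analytic map $f_{c,\rho}$ is conformal, hence of rank two, at each zero of $\tr\Phi^2$. So, for fixed $c$, they hold on a dense subset of $X$.

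\begin{lem}\label{lem:immersed}
For each $\rho\in B$ the function $\fE(c,\psi\rho)$ attains its minimum on $\caT_g\times\caG$. At every minimum, $f_{c,\psi\rho}$ is a stable minimal immersion.
\end{lem}
\begin{proof}
By Lemma \ref{lem:normal} the set of minima is non-empty and compact modulo $\Mod$. Each gives a minimal surface of least area. Let $\caK$ be the closed invariant subset of those which are branched, and suppose that it is non-empty. Fix a closed ball $B'\subset B$ and define
\[
Q(c,\psi)=\int_{B'}\fE(c,\psi\sigma)\,d\sigma.
\]
This is continuous and $\Mod$-invariant, so its restriction to $\caK$ attains a maximum, say at $(c,\psi)$.

Near a branch point of $f=f_{c,\psi\rho}$ write $f(z)=u(z^k)$, for $|z|<2$. For small $t\in\C$, remove the disc $|z|\leq 1$ from $\Sigma$ and replace it by $\{\zeta:|\zeta^k+t|\leq1\}$, using the transition function $z=\zeta(1+t\zeta^{-k})^{1/k}$. On the new disc use the map $u(\zeta^k+t)$. We obtain a holomorphic family $c_t\in\caT_g$ with $c_0=c$, and branched minimal surfaces $(c_t,f_t)$ which have the same holonomy and the same area as $f$. Hence $(c_t,\psi)\in\caK$. The family $c_t$ is not constant, because $f$ has only countably many branch values while $f_t$ has the branch value $u(t)$.

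The function $t\mapsto Q(c_t,\psi)$ is subharmonic and has a maximum at $t=0$, so it is constant. Therefore each of the subharmonic functions $t\mapsto\fE(c_t,\psi\sigma)$, $\sigma\in B'$, is harmonic. Choose $t$ with $dc_t/dt\neq0$. Since $\psi$ is an open map, $\fE(\cdot,\psi\sigma)$ is strictly plurisubharmonic at $c_t$ for some $\sigma\in B'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
The holonomy of a minimal immersion lifts to $SL(2,\C)$, so Lemma \ref{lem:immersed} shows that $\caF$ is empty in $X^-$.

In $X^+$ it shows that, for $\rho\in\caF$, the number $\inf_c\fE(c,\rho)$ is the area of a stable minimal immersion $f$. Stability, tested on constant functions, gives $\int\|q\|^2\leq\Area(f)$, while Gauss--Bonnet gives $\Area(f)+\int\|q\|^2=4\pi(g-1)$. We obtain the familiar bound $\Area(f)\geq2\pi(g-1)$, so $\rho\notin\caN$.

It remains to show that every ball $B$ as above meets $\caU$. Take a smooth proper function $h:B\to[0,\infty)$. By Lemma \ref{lem:normal} the function $\fE(c,\psi\rho)+h(\rho)$ attains its minimum on $\caT_g\times\caG\times B$, say at $(c,\psi,\rho)$. By Lemma \ref{lem:immersed}, $f_{c,\psi\rho}$ is an immersion. Let $\psi^{-1}$ be the local inverse which takes $\psi\rho$ to $\rho$. Lemma \ref{lem:hessian}, applied to $h\circ\psi^{-1}$, shows that $\psi\rho\in\caU$. But $\caU$ is open and invariant, and $\psi\rho$ lies in the closure of the orbit of $\rho$. Therefore $\rho\in\caU$.
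\end{proof}

\subsection{The image and the fibres of the holonomy map.}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
In $X^+$, let $O$ be the union of the translates of the ball in Proposition \ref{prop:seed}. It meets $\caJ$, so Proposition \ref{prop:spread} gives $\caJ\subset\overline O\subset\overline\caU$. By Proposition \ref{prop:F} we also have $\caF\subset\overline\caU$. Thus $\caU$ is open and dense. A minimal immersion which is not linearly full is totally geodesic and has Fuchsian holonomy. Removing the Fuchsian locus, which is closed and nowhere dense, we obtain (1).

In $X^-$, let $O$ be the interior of the set of holonomies of minimal surfaces with exactly one branch point, which is simple. It is invariant, and in appendix \ref{sec:branched} we show that it is non-empty. By Proposition \ref{prop:F} we have $\caJ=X^-$, so $O$ is dense by Proposition \ref{prop:spread}. This proves (2).
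\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Let $\widehat\caM\subset\caT_g\times X^+$ be the set of minimal immersions. By Lemma \ref{lem:submersion} it is a real analytic submanifold with the dimension of $X^+$. Its quotient by the changes of sign is parametrised by $T\caT_g$ \cite[\S3]{LM}, and so is connected. The projection $\widehat\caM\to X^+$ is a local diffeomorphism at each non-degenerate critical point of the energy. Such points exist, so by analyticity it is a local diffeomorphism on an open dense set.

Let $W$ be a non-empty open subset of $\widehat\caM$ lying over $\caN$. Its image has non-empty interior, and $\caN\subset\caJ$ by Proposition \ref{prop:F}. By Proposition \ref{prop:spread}, the fibre over $\rho$ meets $\Mod\cdot W$ for all $\rho$ in an open dense subset of $\caN$. Let $W$ run through a countable base. We deduce that, for $\rho$ in a residual subset of $\caN$, the $\Mod$-orbit of the fibre over $\rho$ is dense in the part of $\widehat\caM$ over $\caN$.

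The strictly stable immersions over $\caN$ form an open set, which is non-empty by Theorem \ref{thm:dense}. Since the mapping class group acts properly on $\caT_g$, finitely many orbits cannot be dense in it. This proves the first statement.

For the second it suffices to show that each $c\in\caT_g$ carries minimal immersions of arbitrarily small area. In rank two, the Higgs bundles of \cite[\S3]{LM} are the extensions
\[
0\to K^{-1/2}\to E\to K^{1/2}\to0
\]
with class $\xi\in H^1(K^{-1})$, where $\Phi$ is the composite $E\to K^{1/2}\to E\otimes K$. If the bundle $E$ is not stable then $\xi$ maps to zero in $H^1(K^{-1}(D))$ for some effective divisor $D$ of degree at most $g-1$. Such $\xi$ form a set of dimension at most $2g-2<3g-3$. So we can take $E$ to be stable. Then $(E,t\Phi)$ gives a minimal immersion for every $t\neq0$, and as $t\to0$ it converges to $(E,0)$, which has zero energy.
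\end{proof}

\appendix

\section{Minimal surfaces with one branch point.}\label{sec:branched}

We show that the holonomies of minimal surfaces with one simple branch point fill a subset of $X^-$ with non-empty interior.

Consider triples $(c,q,p)$ in which $q\in H^0(K^2)$ has simple zeroes and $p$ is one of them. They form a manifold with the dimension of $X^-$. Let $s$ be the canonical section of $\mathcal O(p)$, and give this bundle a Hermitian metric which depends smoothly on $(c,p)$. We look for an induced metric equal to $e^{2v}|s|^2$ times the hyperbolic metric. With Laplacian and norms taken in the hyperbolic metric, the Gauss equation is
\begin{equation}\label{eq:gauss}
\Delta v+1+\Delta\log|s|=e^{2v}|s|^2+e^{-2v}|q/s|^2.
\end{equation}
Here $\Delta\log|s|$ is extended smoothly across $p$. For $q=0$ this is the equation for a hyperbolic metric with one cone angle $4\pi$, which has a solution since $2g-3>0$ \cite{Hit}. Its linearisation $\Delta-2e^{2v}|s|^2$ is invertible. So, locally in $(c,p)$, there is a smooth family of solutions for small $q$.

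The Gauss--Codazzi equations are the flatness equations for a connexion on
\[
K^{-1}(p)\oplus1\oplus K(-p)\oplus1
\]
whose off-diagonal entries are $s$, $q/s$ and their adjoints (cf.\ \cite[\S3 and appendix A]{LM}). These entries are smooth at $p$. We thus obtain a smooth family of minimal surfaces $f$, each with a smooth unit normal, Hopf differential $q$, and one simple branch point, at $p$.

Suppose that their holonomies have empty interior. By the constant rank theorem there is then a non-constant smooth path $f_t$ in the family with constant holonomy. We parametrise it so that $p\in\Sigma$ is fixed. The normal component of $\dot f$ satisfies the Jacobi equation, i.e., it lies in the kernel of
\[
\Delta-2e^{2v}|s|^2+2e^{-2v}|q/s|^2.
\]
This operator is invertible for small $q$. Hence $\dot f=df(\zeta)$ for a vector field $\zeta$ on $\Sigma\setminus\{p\}$.

In a holomorphic coordinate centred at $p$ write $\partial f=ze\,dz$, where $e$ is holomorphic and non-vanishing. Then $\dot f=\varphi e+\bar\varphi\bar e$ for a smooth function $\varphi$. Since $df_t(p)=0$ for all $t$, we have $\nabla\dot f(p)=0$. The normal component of $\nabla_z\dot f$ is $\varphi q/z$ and $q$ has a simple zero, so $\varphi(p)=0$. The tangential components then give $d\varphi(p)=0$. Therefore $\zeta=2\Re((\varphi/z)\,\partial/\partial z)$ extends to a Lipschitz vector field on $\Sigma$.

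The variation of conformal structure is represented by $\bar\partial\zeta^{1,0}$, so it is zero in $T_c\caT_g$. This holds for every $t$, and hence $c$ is constant along the path. By the uniqueness of harmonic maps so are $q$ and $p$, which is a contradiction.

\end{document}
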